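\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{vor}{Assumption}[section]
\newtheorem{theorem}[vor]{Theorem}
\newtheorem{prop}[vor]{Proposition}
\newtheorem{lem}[vor]{Lemma}
\newtheorem{cor}[vor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[vor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eH}{e_\mathrm{H}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Mean field limit for all times for translation-invariant Bose gases with solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Abstract}. We prove a mean field limit, uniform in time, for attractive Bose gases that form solitons. Suppose that a solution of the Hartree equation resolves into a free wave and $K$ ground state solitons whose velocities obey an explicit separation condition. Then the $N$-particle evolution stays close, for all times, to a mixture of such states, with the same masses, velocities and radiation. In particular, the outgoing channel of the $N$-body problem is determined by the soliton resolution. In the absence of radiation we can treat long-range forces, including Newtonian gravity. The main tool is a propagation estimate of Graf's type whose error is integrable in time, uniformly in $N$.
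\end{abstract}

\section{Introduction and Main Results}

This paper is concerned with the evolution $\Psi(t)=e^{-\ii tH_N}\Psi(0)$ of $N$ bosons in $\R^d$, generated on $L^2_{\mathrm{sym}}(\R^{N\times d})$ by
\begin{align}
\label{Eq: H}
H_N:=\sum_{i=1}^N(-\Delta_i)+\frac{1}{N-1}\sum_{i<l}v(x_i-x_l).
\end{align}
There is no trap, and we have attractive potentials $v$ in mind. Let $\gamma_\Psi^{(k)}$ be the $k$-particle density matrix of a state $\Psi$, normalized to have trace one. If $\Psi(0)$ is a condensate in the state $u(0)$, then $\gamma^{(k)}_{\Psi(t)}\to\pr{u(t)}^{\otimes k}$ as $N\to\infty$ for every fixed $t$, where $u$ solves the Hartree equation
\begin{align}
\label{Eq: Hartree}
\ii\partial_tu=-\Delta u+\left(v*|u|^2\right)u,
\end{align}
see \cite{H,EY,RS,KP,P}. The corresponding energy functional and its minimum at mass $m$ are
\begin{align*}
\mathcal{E}_\mathrm{H}[u]:=\int|\nabla u|^2+\frac12\iint|u(x)|^2v(x-y)|u(y)|^2\,\dd x\,\dd y,\qquad e(m):=\inf_{\|u\|^2=m}\mathcal{E}_\mathrm{H}[u].
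\end{align*}
The static problem is well understood. The ground state energy of $H_N$ is $Ne(1)+o(N)$ by \cite{LNR}, and Brooks and Seiringer \cite{BS} showed that Bogoliubov's theory gives the next term, in spite of the degeneracy caused by translations.

A minimizer $Q$ of mass $m$ gives rise to the solitons $e^{\ii(\xi\cdot x-|\xi|^2t+\omega t)}Q(x-2\xi t)$. The soliton resolution conjecture predicts that, for short-range $v$, a typical solution of Eq.~(\ref{Eq: Hartree}) breaks up into finitely many solitons and a free wave as $t\to\infty$. At fixed $N$, the state $\Psi(t)$ is known to break up into bound clusters \cite{SS,G,D}. We ask whether these two pictures agree, i.e. whether the limits $N\to\infty$ and $t\to\infty$ commute.

The available derivations of Eq.~(\ref{Eq: Hartree}) do not answer this question. General error bounds grow like $e^{Ct}/N$ and stop at $t\sim\log N$. The results that reach infinite times \cite{GV,DL,NRS,BDFGL} belong to the dispersive regime, in which there are no solitons, and the asymptotic fields studied in \cite{AFO} for the Yukawa model describe the radiation. For a stationary condensate on a torus, \cite{BBM} reaches times polynomial in $N$. In the presence of a soliton, the Hartree approximation is in fact false for $t\gg\sqrt N$, since the position of the soliton becomes random, see Proposition \ref{Prop: Time scale}. We will show that the masses and velocities of the solitons, their being ground states, and the radiation are nevertheless predicted correctly for all times.

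\begin{vor}
\label{Ass: I}
The potential $v$ is real, even and $C^1$ on $\R^d\setminus\{0\}$. The quantity $|v(x)|+|x||\nabla v(x)|$ is bounded by $C|x|^{-\mu}$ for $|x|\geq1$, with some $\mu>0$. For $|x|\leq 1$ it is bounded by $C|x|^{-1}$ if $d\geq3$, and by $C$ if $d\leq2$.
\end{vor}

By Hardy's inequality we have $v^2\leq C(1-\Delta)$, and Eq.~(\ref{Eq: Hartree}) is globally well-posed in $H^1$. We write $e(m)=m\,\eH(m)$, where $\eH(\lambda)$ is the Hartree energy at mass one for the potential $\lambda v$. The function $\eH$ is concave and non-positive, with $\eH(0)=0$. On $[0,\infty)$ it is therefore non-increasing and locally Lipschitz, and
\begin{align}
\label{Eq: Binding}
\eH(\lambda)-\eH(m)\geq\left(1-\lambda/m\right)|\eH(m)|\qquad\text{for }0\leq\lambda\leq m.
\end{align}
Moreover, $e$ is differentiable outside a countable set. Let $\mathcal{G}(m)$ be the set of minimizers $Q$ of mass $m$ that are centered, in the sense that zero is a median of each marginal of $|Q|^2$. If $e(m)<0$, then $\mathcal{G}(m)$ is non-empty and compact in $H^1$ by concentration-compactness \cite{Lio}. Its elements have momentum zero, since otherwise a boost would lower their energy.

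\begin{vor}
\label{Ass: II}
We are given $K\geq1$ masses $m_j>0$, vectors $\xi_j\in\R^d$ and a function $u_+\in H^1(\R^d)$, with $\sum_jm_j+\|u_+\|^2=1$. We have $e(m_j)<0$, the function $e$ is differentiable at $m_j$, and the frequencies $\omega_j:=-e'(m_j)>0$ satisfy
\begin{align}
\label{Eq: Speed}
|\xi_j-\xi_{j'}|^2>|\omega_j-\omega_{j'}|\qquad\text{for }j\neq j'.
\end{align}
If $u_+\neq0$, we also require $d\geq3$, $\mu>1$ and $v\in C^1(\R^d)$.
\end{vor}

Condition (\ref{Eq: Speed}) is void for one soliton. For solitons of equal mass it only asks for distinct velocities. A condition of this kind was introduced by Martel, Merle and Tsai \cite{MMT} for the nonlinear Schr\"odinger equation. We assume neither uniqueness nor non-degeneracy of the minimizers, and $u_+$ need not be small. Let us define
\begin{align*}
\mathcal{M}_t(\epsilon):=\Big\{\sum_{j=1}^Ke^{\ii\xi_j\cdot x}Q_j(x-y_j)+e^{\ii t\Delta}u_+\ :\ Q_j\in\mathcal{G}(m_j),\ |y_j-2t\xi_j|\leq\epsilon t\Big\},
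\end{align*}
and let $\mathcal{C}_t^{(k)}(\epsilon)$ be the convex hull of $\{\pr{\psi}^{\otimes k}:\psi\in\mathcal{M}_t(\epsilon)\}$. If the minimizers are unique up to symmetries, these are mixtures over the phases and positions of the solitons only. Distances to $\mathcal{C}_t^{(k)}(\epsilon)$ are measured in the trace norm $\|\cdot\|_1$, and we put $\|\gamma\|_*:=\|(1-\Delta)^{\frac12}\gamma(1-\Delta)^{\frac12}\|_1$. Our first result is a stability statement for the Schr\"odinger equation that is uniform in both $N$ and $t$.

\begin{theorem}
\label{Thm: Stability}
Let Assumptions \ref{Ass: I} and \ref{Ass: II} hold. For all $k\in\mathbb{N}$ and $\epsilon>0$ there is a $\delta_0>0$ with the following property. If $N,t_0\geq\delta_0^{-1}$, and if $\Psi(t)$ is a normalized solution of the Schr\"odinger equation with $\|\gamma^{(1)}_{\Psi(t_0)}-\pr{\psi}\|_*\leq\delta_0$ for some $\psi\in\mathcal{M}_{t_0}(\delta_0)$, then
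\begin{align*}
\sup_{t\geq t_0}\ \dist\left(\gamma^{(k)}_{\Psi(t)},\,\mathcal{C}^{(k)}_t(\epsilon)\right)\leq\epsilon.
\end{align*}
\end{theorem}

We say that a normalized solution $u$ of Eq.~(\ref{Eq: Hartree}) \emph{resolves} if the $H^1$ distance of $u(t_n)$ to $\mathcal{M}_{t_n}(\epsilon_n)$ tends to zero, for some sequences $t_n\to\infty$ and $\epsilon_n\to0$. What happens at earlier times is irrelevant, so $u$ may for instance describe an inelastic collision.

\begin{theorem}
\label{Thm: Main}
Let Assumptions \ref{Ass: I} and \ref{Ass: II} hold and let $u$ resolve. Let $\Psi_N(t)$ be normalized solutions of the Schr\"odinger equation with $\|\gamma^{(1)}_{\Psi_N(0)}-\pr{u(0)}\|_*\to0$, e.g. $\Psi_N(0)=u(0)^{\otimes N}$. Then for all $k\in\mathbb{N}$ and $\epsilon>0$ there is a $T$ such that, for all large $N$,
\begin{align*}
\sup_{0\leq t\leq T}\left\|\gamma^{(k)}_{\Psi_N(t)}-\pr{u(t)}^{\otimes k}\right\|_1\leq\epsilon,\qquad
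\sup_{t\geq T}\ \dist\left(\gamma^{(k)}_{\Psi_N(t)},\,\mathcal{C}^{(k)}_t(\epsilon)\right)\leq\epsilon.
\end{align*}
\end{theorem}

We can therefore take the limit $t\to\infty$ first. By the existence of the asymptotic velocity \cite{D,DG}, the law of $(x_1,\dots,x_N)/2t$ in the state $\Psi_N(t)$ converges weakly as $t\to\infty$, to the law of a random vector $(w_1,\dots,w_N)$. By a \emph{cluster} we mean a maximal set of particles with the same value of $w_i$.

\begin{cor}
\label{Cor: Channels}
In the setting of Theorem \ref{Thm: Main} we have, weakly in probability,
\begin{align*}
\frac1N\sum_{i=1}^N\delta_{w_i}\underset{N\to\infty}{\longrightarrow}\sum_{j=1}^Km_j\delta_{\xi_j}+|\widehat{u_+}(\xi)|^2\,\dd\xi.
\end{align*}
With probability tending to one, there are $K$ clusters with $m_jN+o(N)$ particles and velocities $2\xi_j+o(1)$, and every other cluster has $o(N)$ particles.
\end{cor}

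The mixtures in Theorem \ref{Thm: Main} cannot be avoided, as the following observation shows.

\begin{prop}
\label{Prop: Time scale}
Let Assumption \ref{Ass: I} hold and let $\Psi_N(0)=u_0^{\otimes N}$, with $u_0\in H^1$ normalized.
\begin{itemize}
\item[(a)] If $|x|u_0\in L^2$ and $t_N/\sqrt N\to\infty$, then the probability of finding the first particle in a given ball of fixed radius at time $t_N$ tends to zero, uniformly in the center of the ball.
\item[(b)] If $u_0\in\mathcal{G}(1)$ and $H_N\geq Ne(1)-C$, then $\braket{u_0,\gamma^{(1)}_{\Psi_N(t)}u_0}\geq1-C'|t|/\sqrt N$.
\end{itemize}
\end{prop}

The lower bound on $H_N$ in (b) follows from the main theorem of \cite{BS}, under the hypotheses made there.\\

\textbf{Example (I)}. Consider boson stars, i.e. $d=3$ and $v(x)=-g/|x|$ with $g>0$. The minimizers are unique up to symmetries \cite{Li}, and $e(m)=m^3e(1)$ by scaling. Condition (\ref{Eq: Speed}) thus reads $|\xi_j-\xi_{j'}|^2>3|e(1)|\,|m_j^2-m_{j'}^2|$. For any masses and any distinct velocities there is a solution of Eq.~(\ref{Eq: Hartree}) that converges in $H^1$ to a sum of $K$ solitons with centers $2t\xi_j+O(\log t)$. This is \cite[Corollary 2]{Wu}, and it goes back to \cite{KMR} for $K=2$. These solutions resolve with $u_+=0$, so Theorem \ref{Thm: Main} and Corollary \ref{Cor: Channels} apply to them whenever Eq.~(\ref{Eq: Speed}) holds.\\

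\textbf{Example (II)}. Let $d=3$ and let $v$ be any even Schwartz function. Theorem \ref{Thm: Stability} applies to one soliton together with arbitrary radiation of mass $1-m$, for all but countably many $m\leq1$ with $e(m)<0$. No spectral information about the linearized equation is needed.\\

We point out what is not proved here. Whether a given solution resolves is a question about Eq.~(\ref{Eq: Hartree}) alone, and we do not address it. We obtain no rate in $N$, and we do not identify the law of the phases and positions. We also do not know whether Eq.~(\ref{Eq: Speed}) can be dropped, or whether radiation can be allowed for long-range forces.\\

\textbf{Proof strategy of Theorem \ref{Thm: Stability}}. A single soliton of the Hartree equation is stable because it minimizes a conserved quantity \cite{CL}. For several solitons one replaces mass and momentum by localized versions, which are only monotone \cite{MMT}. In the language of Graf \cite{G} and Derezi\'nski \cite{D}, these monotone quantities are Heisenberg derivatives of convex weights, in our case of $\frac1N\sum_i\max_\alpha(\xi_\alpha\cdot x_i-b_\alpha t)$. We have to overcome three difficulties.

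First, forces acting across a kink of the weight destroy the monotonicity. Graf's remedy is to adapt the weight to all cluster decompositions, which gives constants that depend on $N$. Instead, we shift the affine functions by finitely many parameters $z_\alpha$ and take a smoothed, penalized supremum over $z$. This preserves convexity, and it moves the kinks to places where only a fraction $t^{-c}$ of the particles is present. The error then becomes integrable in time, uniformly in $N$.

Second, the resulting Lyapunov functional is coercive only near the multi-soliton. For the Hartree equation one concludes by continuity in time, but a quantum state could tunnel through the barrier, and it has an infinite time to do so. We exclude this by showing that the relevant observables commute up to errors that decay in $t$.

Third, we need condensation for states whose solitons are delocalized. In \cite{BS} a condensate is obtained by localizing a regularized median. Here we measure the position of one particle in each soliton and apply the quantum de Finetti theorem to the remaining ones. Conditioning on a few particles is also the idea behind the de Finetti theorems in \cite{BH}.\\

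\textbf{Outline}. Section \ref{Sec: Static} contains the energy estimates and the condensation result. The propagation estimate is proved in Section \ref{Sec: Propagation}, and the radiation is separated off in Section \ref{Sec: Radiation}. We combine these ingredients in Section \ref{Sec: Stability} to prove Theorem \ref{Thm: Stability}. The remaining statements are derived in Section \ref{Sec: Consequences}.

\section{Condensation of Low Energy States}
\label{Sec: Static}

Later on, the particles that belong to the radiation will be moved to an auxiliary point $*$. We therefore work with the one-particle space $\mathfrak{h}:=L^2(\R^d)\oplus\mathbb{C}=L^2(\R^d\cup\{*\})$. We extend $H_N$ to $\mathfrak{h}^{\otimes N}$ by declaring that a particle at $*$ has neither kinetic nor interaction energy. Sums over particles include only those in $\R^d$. Let
\begin{align*}
p_i:=-\ii\nabla_i,\qquad h:=N^{-1}H_N,\qquad\Lambda:=h+C_0,
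\end{align*}
where $C_0$ is so large that $\Lambda$ is comparable to $1+\frac1N\sum_ip_i^2$, uniformly in $N$. We write $\braket{Y}_\Phi:=\braket{\Phi,Y\Phi}$, and $Y=O_\Lambda(a)$ if $\|\Lambda^{-\frac12}Y\Lambda^{-\frac12}\|\leq Ca$. Constants may depend on fixed parameters and cutoff functions, but never on $N$ or $t\geq1$. The symbol $o(1)$ refers to $\min(t,N)\to\infty$ and is uniform in the configuration.

\subsection{A Local Lower Bound}

Given uniformly bounded real vector fields $a_i$ on configuration space, let $h_a$ be the operator obtained from $h$ by replacing $p_i^2$ with $(p_i-a_i)^2$. Let $\nu_i^R:=\frac1N\#\{l:|x_l-x_i|\leq R\}$ be the mass near the $i$-th particle.

\begin{lem}
\label{Lem: Local}
There are $\epsilon_R\to0$ as $R\to\infty$ and $\epsilon'_N\to0$ as $N\to\infty$ such that, on $\mathfrak{h}^{\otimes N}$,
\begin{align*}
h_a\geq\frac1N\sum_i\eH\left(\nu_i^R\right)-(\epsilon_R+\epsilon'_N)\Lambda.
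\end{align*}
\end{lem}
\begin{proof}
By the diamagnetic inequality we may assume that $a_i=0$. Let $nE_n(\lambda)$ be the bottom of the spectrum of $H_n$ with potential $\lambda v$, with $E_1:=0$. It is the same with or without Bose symmetry. The functions $E_n$ are concave, vanish at zero and are uniformly bounded on $[-1,2]$, so they are uniformly Lipschitz on $[0,1]$. They converge pointwise to $\eH$ by \cite[Theorem 1.1]{LNR}. Hence
\begin{align}
\label{Eq: Hartree limit}
E_n\left(\tfrac{n-1}{N-1}\right)\geq\eH\left(\tfrac nN\right)-o_{N\to\infty}(1)\qquad\text{uniformly in }1\leq n\leq N.
\end{align}
Tile $\R^d$ by cubes $c$ of side $\ell:=R/(3\sqrt d)\geq1$. Choose smooth functions $\theta_c$, supported within distance $\sqrt\ell$ of $c$, with $\sum_c\theta_c^2=1$ and $\sum_c|\nabla\theta_c|^2\leq C/\ell$. Their supports have diameter at most $R$. For an assignment $\mathbf{c}=(c_i)$ of cubes to particles let $\Phi_\mathbf{c}:=\prod_i\theta_{c_i}(x_i)\Phi$. The IMS formula gives $\braket{h}_\Phi\geq\sum_\mathbf{c}\braket{h}_{\Phi_\mathbf{c}}-C\|\Phi\|^2/\ell$.

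In $\braket{h}_{\Phi_\mathbf{c}}$ we keep only the interactions between particles assigned to the same cube, and apply Eq.~(\ref{Eq: Hartree limit}) to each cube. If $n$ particles are assigned to a cube, then $n/N\leq\nu_i^R$ for each of them on the support of $\Phi_\mathbf{c}$. Since $\eH$ is non-increasing, we obtain the main term. The omitted interactions add up to the pair potential $v(x-y)\big(1-\sum_c\theta_c(x)^2\theta_c(y)^2\big)$. After averaging over translations of the tiling, the last factor is at most $\min\{1,C(\sqrt\ell+|x-y|)/\ell\}$. The omitted potential is then bounded by $C\ell^{-\frac12}|v(x-y)|+C\ell^{-\frac\mu2}$.
\end{proof}

We now fix a small $r>0$ and introduce the expanding cubes
\begin{align*}
U_j(\rho):=\left\{x\in\R^d:|x/2t-\xi_j|_\infty<\rho\right\},
\end{align*}
where $r$ is such that the $U_j(6r)$ are disjoint. Let $0\leq\chi_j\leq1$ be a smooth function of $x/2t$ that equals one on $U_j(2r)$ and is supported in $U_j(3r)$. We define the multiplication operators
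\begin{align*}
M_j:=\frac1N\sum_i\chi_j(x_i),\qquad M_0:=\frac1N\sum_i\Big(1-\sum_{j=1}^K\chi_j(x_i)\Big),\qquad Z:=M_0+\sum_{j=1}^K|M_j-m_j|.
\end{align*}
Here $M_0$ is the mass that belongs neither to a soliton nor to the point $*$.

\begin{lem}
\label{Lem: Cut}
For every configuration there is a $\rho\in[3r,4r]$ with the following property. If $M_j+d_j$ denotes the fraction of particles in $U_j(\rho)$, then $d_j\geq0$, $M_0':=M_0-\sum_jd_j\geq0$ and
\begin{align*}
\frac1N\sum_i\eH\big(\nu_i^{\sqrt t}\big)\geq\sum_{j=1}^Ke(M_j+d_j)+e(M_0')-Ct^{-\frac12}.
\end{align*}
\end{lem}
\begin{proof}
By averaging over $\rho$, we can arrange that at most a fraction $Ct^{-\frac12}$ of the particles lies within distance $\sqrt t$ of the boundaries $\partial U_j(\rho)$. Then $\nu_i^{\sqrt t}\leq M_j+d_j+Ct^{-\frac12}$ for $x_i\in U_j(\rho)$, and $\nu_i^{\sqrt t}\leq M_0'+Ct^{-\frac12}$ for the other particles. It remains to use that $\eH$ is non-increasing and Lipschitz.
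\end{proof}

Together, the two lemmata show that
\begin{align}
\label{Eq: Minimal energy}
h_a\geq\sum_je(m_j)-o(1)\Lambda\qquad\text{on states supported in }\{Z\leq o(1)\}.
\end{align}

\subsection{Convergence to a Mixture of Solitons}

Let $\widetilde{\mathcal{M}}_t\subset\mathfrak{h}$ be the set of vectors
\begin{align}
\label{Eq: Extended solitons}
\Big(\sum_{j=1}^Ke^{\ii\xi_j\cdot x}Q_j(x-y_j),\ \|u_+\|\Big),\qquad Q_j\in\mathcal{G}(m_j),\quad y_j\in U_j(4r),
\end{align}
and let $\widetilde{\mathcal{C}}^{(k)}_t$ be the convex hull of the corresponding operators $\pr{\psi}^{\otimes k}$.

\begin{prop}
\label{Prop: Condensation}
Let $a_i:=\sum_j\xi_j\mathds{1}_{U_j(5r)}(x_i)$. Along a sequence with $t,N\to\infty$, let $\Theta\in\mathfrak{h}^{\otimes N}$ be symmetric states supported in $\{Z\leq o(1)\}$, with $\braket{\Lambda}_\Theta\leq C$ and $\braket{h_a}_\Theta\leq\sum_je(m_j)+o(1)$. Then $\dist\big(\gamma_\Theta^{(k)},\widetilde{\mathcal{C}}_t^{(k)}\big)\to0$ for every $k$.
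\end{prop}
\begin{proof}
\emph{Step 1: Each soliton has bounded size.} On the support of $\Theta$, the fraction of particles in $U_j(3r)$ is $m_j+o(1)$, and the fraction elsewhere in $\R^d$ is $o(1)$. For fixed $R$ and $x_i\in U_j(3r)$ we thus have $\nu_i^R\leq m_j+o(1)$. Eq.~(\ref{Eq: Binding}) gives $\eH(\nu_i^R)\geq\eH(m_j)+c\,(m_j-\nu_i^R)-o(1)$ with $c>0$. Inserting this in Lemma \ref{Lem: Local}, we find for the probability $\mathbb{P}$ with density $|\Theta|^2$ that
\begin{align}
\label{Eq: Tight}
\limsup\ \mathbb{P}\big(x_1,x_2\in U_j(3r),\ |x_1-x_2|>R\big)\leq C\epsilon_R.
\end{align}

\emph{Step 2: Conditioning.} The event that $x_j\in U_j(3r)$ for all $j=1,\dots,K$ has probability $\prod_jm_j+o(1)$. Let $\varrho$ be the law of $y=(x_1,\dots,x_K)$ conditioned on this event, and let $\Theta_y$ be the normalization of $\Theta(y,\cdot)$. When evaluating $h_a$, $\Lambda$ or $Z$ in $\Theta_y$, we place the removed particles at $*$. We claim that
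\begin{align}
\label{Eq: Average}
\Big\|\int\gamma^{(k)}_{\Theta_y}\,\dd\varrho(y)-\gamma^{(k)}_\Theta\Big\|_1\to0.
\end{align}
Indeed, test against a bounded operator acting on $k$ of the other particles. By symmetry, each factor $\mathds{1}_{U_j(3r)}(x_j)$ can be replaced by the fraction of particles in $U_j(3r)$, with an error $O(1/N)$, and this fraction equals $m_j+o(1)$.

Suppose that the proposition fails along a subsequence. By Eq.~(\ref{Eq: Average}) and convexity, $\dist(\gamma^{(k)}_{\Theta_y},\widetilde{\mathcal{C}}_t^{(k)})\geq c$ on a set of $\varrho$-measure at least $c$, for some $c>0$. We now control three non-negative functions of $y$. The first is $\braket{\Lambda}_{\Theta_y}$, which has bounded mean. The second is $\braket{h_a-\sum_je(m_j)+o(1)\Lambda}_{\Theta_y}$, which is non-negative by Eq.~(\ref{Eq: Minimal energy}). Its unconditioned mean is $o(1)$, hence so is its $\varrho$-mean. For the third, let $\tau_R(y)$ be the probability in $\Theta_y$ that a given particle lies in $\R^d$, at distance more than $R$ from all $y_j$. Choose $R_n$ with $\epsilon_{R_n}\leq4^{-n}$. By Eq.~(\ref{Eq: Tight}), the function $\sum_{n\leq n_0}2^n\tau_{R_n}$ has bounded mean if $n_0\to\infty$ slowly enough. By Markov's inequality we can choose $y$ such that
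\begin{align*}
\dist\big(\gamma^{(k)}_{\Theta_y},\widetilde{\mathcal{C}}_t^{(k)}\big)\geq c,\qquad\braket{\Lambda}_{\Theta_y}\leq C,\qquad\braket{h_a}_{\Theta_y}\leq\sum_je(m_j)+o(1),
\end{align*}
and such that $\limsup\tau_{R_n}(y)\leq C2^{-n}$ for every $n$.

\emph{Step 3: Compactness.} Let $0\leq\tilde\chi_j\leq1$ be a smooth function of $x/2t$ that equals one on $U_j(4r)$ and is supported in $U_j(5r)$. Define the contraction $\mathcal{T}:\mathfrak{h}\to L^2(\R^d)^K\oplus\mathbb{C}$ by
\begin{align*}
\mathcal{T}(\psi,z):=\Big(\big((\tilde\chi_je^{-\ii\xi_j\cdot x}\psi)(\cdot+y_j)\big)_{j=1}^K,\ z\Big),
\end{align*}
and let $\hat\gamma^{(n)}:=\mathcal{T}^{\otimes n}\gamma^{(n)}_{\Theta_y}\mathcal{T}^{*\otimes n}$. Since $Z=o(1)$, we have $\gamma^{(n)}_{\Theta_y}-\mathcal{T}^{*\otimes n}\hat\gamma^{(n)}\mathcal{T}^{\otimes n}\to0$ in trace norm. The $\hat\gamma^{(n)}$ are tight and have bounded kinetic energy, so along a subsequence they converge in trace norm for all $n$. The limits are bosonic, have trace one, and are consistent under partial traces. By the quantum de Finetti theorem \cite{St,HM} they equal $\int\pr{g}^{\otimes n}\dd P(g)$, for a probability measure $P$ on unit vectors $g=(g_1,\dots,g_K,g_*)$.

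The first two moments of $\|g_j\|^2$ are $m_j$ and $m_j^2$. Thus $\|g_j\|^2=m_j$ almost surely, and after a change of phase $g_*=\|u_+\|$. The interaction energy converges, since $v^2\leq C(1-\Delta)$ makes it uniformly integrable, and pairs in different cubes do not contribute in the limit. The kinetic energy is lower semi-continuous. Therefore $\int\sum_j\mathcal{E}_\mathrm{H}[g_j]\,\dd P\leq\sum_je(m_j)$, and each $g_j$ is almost surely a translate of an element of $\mathcal{G}(m_j)$. For such $g$, the distance from $\mathcal{T}^*g$ to $\widetilde{\mathcal{M}}_t$ tends to zero. By dominated convergence, this contradicts the choice of $y$.
\end{proof}

\section{A Propagation Estimate Uniform in the Particle Number}
\label{Sec: Propagation}

In this section $\mathcal{A}$ is any finite set with at least two elements. For $\alpha\in\mathcal{A}$ we are given $\xi_\alpha\in\R^d$ and $\beta_\alpha\in\R$, and we put $b_\alpha:=|\xi_\alpha|^2+\beta_\alpha$. We fix $0<\kappa\leq\frac1{20}$ with $(1-5\kappa)(1+\mu)\geq1+\kappa$, and use the three scales
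\begin{align*}
A:=t^{1-\kappa},\qquad L:=t^{1-5\kappa},\qquad B:=L^2/A=t^{1-9\kappa}.
\end{align*}
Note that $B^{-2}\leq t^{-1-\kappa}$ and $t^{-1}B^{-\frac12}\leq t^{-1-\kappa}$.

\subsection{Construction of the Convex Weight}

For $y\in\R^\mathcal{A}$ let $\Gamma_L(y):=\int\max_\alpha(y_\alpha-Ly'_\alpha)\,\phi(y')\,\dd y'$, where $\phi$ is a smooth probability density supported in $[-1,1]^\mathcal{A}$. This function is jointly convex in $(y,L)$, and it differs from $\max_\alpha y_\alpha$ by at most $L$. Its derivatives of order $n\geq1$ in $(y,L)$ are $O(L^{1-n})$. Its gradient $\lambda(y):=\nabla_y\Gamma_L(y)$ is a probability vector, with $\lambda_\alpha(y)=0$ if $y_\alpha<\max_{\alpha'}y_{\alpha'}-2L$.

\begin{defi}
For $x\in\R^d$ and $z\in\R^\mathcal{A}$ let $y_\alpha(x,z):=\xi_\alpha\cdot x-b_\alpha t+Az_\alpha$. We define
\begin{align*}
s(z):=\frac1N\sum_i\Gamma_L\big(y(x_i,z)\big)-\frac A2|z|^2,\qquad S:=B\log\int e^{s(z)/B}\,\dd z.
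\end{align*}
Both depend on $t$ and on the configuration. We denote by $\E$ the expectation in $z$ with respect to the probability density $e^{(s(z)-S)/B}$, and we put $\pi_\alpha(i):=\E\,\lambda_\alpha(y(x_i,z))$.
\end{defi}

In the following, $\partial_t$ also acts on $A$, $L$ and $B$.

\begin{lem}
\label{Lem: Weight}
The following statements hold uniformly in $N$ and in the configuration.
\begin{itemize}
\item[(a)] All moments of $z$ are bounded, and $\E\,\mathds{1}_{[|z|>4]}\to0$ as $t\to\infty$.
\item[(b)] A derivative of $S$ of order $n\geq1$ in $t$ and $x$ that involves $m$ different particles is bounded by $C_nN^{-m}B^{1-n}$.
\item[(c)] We have $N\nabla_iS=\sum_\alpha\pi_\alpha(i)\xi_\alpha$ and $\partial_tS=-\frac1N\sum_{i,\alpha}\pi_\alpha(i)b_\alpha+O(t^{-\kappa})$.
\item[(d)] The Hessian of $S$ in $(t,x)$ is bounded from below by $-Ct^{-1-\kappa}\,\dd t^2$.
\end{itemize}
\end{lem}
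\begin{proof}
Let $g(z):=(s(z)-s(0))/B$. Since $\lambda$ is a probability vector,
\begin{align*}
-\tfrac AB\left(|z|+\tfrac12|z|^2\right)\leq g(z)\leq\tfrac AB\left(|z|-\tfrac12|z|^2\right).
\end{align*}
Hence $\int e^g\geq c\,(B/A)^{|\mathcal{A}|}$, while $g\leq-\frac{A}{4B}|z|^2$ for $|z|\geq4$. This gives (a), as well as $\log\int e^g=O(A/B)$.

For (b) we write $S=s(0)+B\log\int e^g$. The first term obeys the bounds. A derivative of $g$ of order $n$ vanishes if it involves two particles. If it involves $m\leq1$ particles, it is bounded by $C(1+|z|)^{n+2}N^{-m}B^{-n}$, because $B\leq L\leq A\leq t$. Derivatives of $\log\int e^g$ are sums of joint cumulants of such derivatives, so (b) follows from (a). The term in which all derivatives fall on the prefactor $B$ is $O(At^{-n})=O(B^{1-n})$.

For the rest, regard $t,x,A,L,B$ as independent variables. For fixed $z$, the function $s(z)$ is convex in $(t,x,A,L)$. The functional $B\log\int e^{s/B}$ is jointly convex in $(s,B)$ and increasing in $s$. Therefore $S$ is convex in all variables. Moreover, $\partial_AS$ and $\partial_LS$ are bounded, and $\partial_BS=(S-\E s)/B=O(A/B)$. When we insert the time dependence of the scales, the chain rule adds $\dot A\partial_AS+\dot L\partial_LS+\dot B\partial_BS=O(A/t)$ to the first derivative. To the pullback of the non-negative Hessian it adds $(\ddot A\partial_AS+\ddot L\partial_LS+\ddot B\partial_BS)\,\dd t^2=O(A/t^2)\,\dd t^2$. This proves (c) and (d).
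\end{proof}

The next lemma is the reason for this construction: the kinks avoid the particles. Let $C_1:=2+2\max_\alpha|\xi_\alpha|$. Put $I(x,z):=1$ if the two largest components of $y(x,z)$ differ by at most $C_1L$, and $I(x,z):=0$ otherwise.

\begin{lem}
\label{Lem: Layer}
The fraction $\theta(z):=\frac1N\sum_iI(x_i,z)$ satisfies $\E\,\theta^2\leq C(L/A)^2$.
\end{lem}
\begin{proof}
Let $\theta_\alpha(z)$ be the fraction of particles with $I(x_i,z)=1$ for which $y_\alpha(x_i,z)$ is a largest component, so that $\theta\leq\sum_\alpha\theta_\alpha$. Let $C_2:=C_1+5$, and consider the second difference of $\Gamma_L$ in the direction $\alpha$ with step $C_2L$. It is always non-negative. For the particles counted by $\theta_\alpha$ it is at least $C_2L-C_1L-4L=L$. With $z'$ the vector of length $C_2L/A$ in the direction $\alpha$, we obtain
\begin{align*}
s(z+z')+s(z-z')-2s(z)\geq L\,\theta_\alpha(z)-C_2^2B.
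\end{align*}
By translation invariance of the Lebesgue measure, $\E\,e^{(s(z\pm z')-s(z))/B}=1$. The Cauchy--Schwarz inequality and $L/B=A/L$ now give $\E\exp\left(\frac{A}{2L}\theta_\alpha\right)\leq e^{C_2^2/2}$.
\end{proof}

\subsection{Monotonicity and Commutators}

Our propagation observable is the Heisenberg derivative of $S$,
\begin{align}
\label{Eq: G}
G:=\partial_tS+\sum_i\left(\nabla_iS\cdot p_i+p_i\cdot\nabla_iS\right).
\end{align}
By Lemma \ref{Lem: Weight} we have $\|G\Lambda^{-\frac12}\|\leq C$.

\begin{theorem}
\label{Thm: Propagation}
Given Assumption \ref{Ass: I}, there is a quadratic form $\mathcal{K}\geq0$ with $\mathcal{K}=O_\Lambda(B^{-1})$ such that
\begin{align}
\label{Eq: Monotone}
\partial_tG+\ii[H_N,G]=\mathcal{K}+O_\Lambda\left(t^{-1-\kappa}\right).
\end{align}
Let $G'$ be the operator (\ref{Eq: G}) for a possibly different choice of the $\xi_\alpha,\beta_\alpha$, and let $\zeta$ be a smooth function of $M_0,\dots,M_K$. Then
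\begin{align}
\label{Eq: Commutators}
[h,G],\ [G',G],\ [h,\zeta],\ [G,\zeta]=O_\Lambda\left(B^{-1}\right),\qquad[G',\mathcal{K}],\ [\zeta,\mathcal{K}]=O_\Lambda\left(B^{-2}\right).
\end{align}
\end{theorem}
\begin{proof}
A direct computation gives $\partial_tG+\ii[H_N,G]=\mathcal{K}_0-\Delta^2S-\mathcal{F}$. Here $\Delta:=\sum_i\Delta_i$,
\begin{align*}
\braket{\mathcal{K}_0}_\Phi&:=\int\big\langle(\Phi,2p\Phi),\,\mathrm{Hess}_{t,x}S\;(\Phi,2p\Phi)\big\rangle\,\dd x,\\
\mathcal{F}&:=\frac{2}{N-1}\sum_{i<l}\nabla v(x_i-x_l)\cdot\left(\nabla_iS-\nabla_lS\right),
\end{align*}
and $p=(p_i)_i$. The singularity of $v$ causes no extra term, since $\nabla_iS-\nabla_lS$ vanishes at $x_i=x_l$. By Lemma \ref{Lem: Weight}(d), the form $\mathcal{K}:=\mathcal{K}_0+Ct^{-1-\kappa}$ is non-negative. By part (b), the matrix $(\nabla_i\nabla_lS)$ has norm $O(N^{-1}B^{-1})$, so that $\mathcal{K}=O_\Lambda(B^{-1})$. Also by part (b), $\Delta^2S=O(B^{-3})$.

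It remains to estimate $\mathcal{F}$. We have $N\nabla_iS=\E\,a(x_i,z)$ with $a(x,z):=\sum_\alpha\lambda_\alpha(y(x,z))\xi_\alpha$. The pairs with $|x_i-x_l|>L$ contribute at most $CL^{-1-\mu}\leq Ct^{-1-\kappa}$. If $|x-x'|\leq L$ and $I(x,z)=0$, then $\lambda(y(x,z))$ and $\lambda(y(x',z))$ are the same unit vector, by the choice of $C_1$. Consequently
\begin{align*}
|a(x,z)-a(x',z)|\leq\frac{C|x-x'|}{L}\,I(x,z)I(x',z)\qquad\text{for }|x-x'|\leq L.
\end{align*}
For $0<\vartheta\leq1$ we have $|x||\nabla v(x)|\leq C(\vartheta^{-1}+\vartheta|x|^{-2})$, where the second term is needed only for $d\geq3$. With $q_l:=\E\,I(x_l,z)$, the remaining pairs therefore contribute at most
\begin{align*}
\frac CL\Big(\vartheta^{-1}\,\E\,\theta^2+\frac{\vartheta}{N^2}\sum_{i\neq l}\frac{q_l}{|x_i-x_l|^2}\Big).
\end{align*}
For $i\neq l$, the function $q_l$ depends on $x_i$ only through the density of $z$, so $|\nabla_iq_l|\leq Cq_l$. Hardy's inequality in $x_i$, applied to $\sqrt{q_l}\,\Phi$, gives
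\begin{align*}
\int\frac{q_l\,|\Phi|^2}{|x_i-x_l|^2}\leq C\int q_l\left(|\nabla_i\Phi|^2+|\Phi|^2\right).
\end{align*}
By Lemma \ref{Lem: Layer}, $\frac1N\sum_lq_l=\E\,\theta\leq CL/A$. With $\vartheta:=(L/A)^{\frac12}$, these pairs thus contribute $O_\Lambda\big(A^{-1}(L/A)^{\frac12}\big)=O_\Lambda(t^{-1-\kappa})$. This proves Eq.~(\ref{Eq: Monotone}).

Since $\partial_tG=O_\Lambda(B^{-1})$, Eq.~(\ref{Eq: Monotone}) implies the bound on $[h,G]$. The commutators with $\zeta$ follow from $|\nabla_i\zeta|\leq C/(Nt)$. Finally, $G$ and $\mathcal{K}$ are sums of terms $c$, $c\,p_i$, $p_i\,c$ and $p_i\,c\,p_l$, whose coefficients are constants or derivatives of $S$. Let $S'$ be the weight that defines $G'$. By Lemma \ref{Lem: Weight}(b), the function $[G',c]=-2\ii\sum_i\nabla_iS'\cdot\nabla_ic$ satisfies the bound for $c$ with an additional factor $B^{-1}$, and
\begin{align*}
\frac1N\sum_i\big\|[p_i,G']\Phi\big\|^2\leq CB^{-2}\braket{\Lambda}_\Phi.
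\end{align*}
Commuting $G'$ with either type of factor therefore gains $B^{-1}$, which gives the remaining two bounds.
\end{proof}

\section{Separation of the Radiation}
\label{Sec: Radiation}

If $u_+=0$, we let $J_t:L^2(\R^d)\to\mathfrak{h}$ be the inclusion $\iota$ and put $W_t:=0$. Suppose now that $u_+\neq0$. By Assumption \ref{Ass: II} we can fix $2\leq q<d$ with $v,\nabla v\in L^q$, and we take $\kappa$ so small that $9\kappa\leq d/q-1$. Given a normalized Schwartz function $\varphi$, let $\varphi_t:=e^{\ii t\Delta}\varphi$ and define the isometry
\begin{align*}
J_t\psi:=\big(\psi-\braket{\varphi_t,\psi}\varphi_t,\ \braket{\varphi_t,\psi}\big).
\end{align*}
It intertwines the free evolutions on $L^2(\R^d)$ and on $\mathfrak{h}$. If $\Psi(t)$ solves the Schr\"odinger equation, then $\widetilde\Psi(t):=J_t^{\otimes N}\Psi(t)$ therefore solves
\begin{align}
\label{Eq: Perturbed}
\ii\partial_t\widetilde\Psi=(H_N+W_t)\widetilde\Psi,\qquad W_t:=\frac{1}{N-1}\sum_{1\leq i<l\leq N}W_t^{il},
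\end{align}
with the two-particle operator $W_t^{12}:=J_t^{\otimes2}\,v\,J_t^{*\otimes2}-\iota^{\otimes2}\,v\,\iota^{*\otimes2}$ and $v=v(x_1-x_2)$. The following is a version of Cook's estimate.

\begin{lem}
\label{Lem: Cook}
With $G$ and $\zeta$ as in Theorem \ref{Thm: Propagation}, the commutators $[W_t,h]$ and $[W_t,G]$ are $O_\Lambda(t^{-1-\kappa})$, and $\|[W_t,\zeta]\|\leq Ct^{-1-\kappa}$. The constants depend on $\varphi$.
\end{lem}
\begin{proof}
We have $(J_t-\iota)\psi=\braket{\varphi_t,\psi}(-\varphi_t,1)$. Hence $W_t^{12}$ is a sum of terms in which $v$ stands next to $|\varphi_t\rangle$ or $\langle\varphi_t|$ in one of the two variables. By H\"older's inequality and the dispersive estimate,
\begin{align*}
\sup_y\Big(\|v(\cdot-y)\varphi_t\|+\|\nabla v(\cdot-y)\varphi_t\|+\|v(\cdot-y)\nabla\varphi_t\|\Big)\leq Ct^{-d/q}.
\end{align*}
So $W_t^{12}$ has norm at most $Ct^{-d/q}$, both on $L^2$ and on $H^1$.

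For each of the three observables, we split off a part that does not act on the particles $1$ and $2$, and hence commutes with $W_t^{12}$. For $h$, the remainder is $N^{-1}(p_1^2+p_2^2+O(1))$, since $v$ is bounded. For $\zeta$, it has norm $O(1/N)$. Summing over pairs gives the claim in these two cases.

For $G$, let $S^\tau$ be defined like $S$, but with the terms $i=1,2$ in $s(z)$ multiplied by $\tau\in[0,1]$. The proof of Lemma \ref{Lem: Weight} applies uniformly in $\tau$, and
\begin{align*}
\partial_\tau S^\tau=\frac1N\sum_{i=1,2}\Big(\Gamma_L(y(x_i,0))+\E^\tau\big[\Gamma_L(y(x_i,z))-\Gamma_L(y(x_i,0))\big]\Big).
\end{align*}
The expression in square brackets is $O(A|z|)$. We differentiate as in Lemma \ref{Lem: Weight}(b) and integrate over $\tau$. For $D:=S-S^0$ this shows that $\partial_tD$, $\nabla_1D$, $\nabla_2D$ and $\Delta D$ are $O(A/(NB))$, and that $\nabla_iD=O(A/(N^2B))$ for $i\geq3$. The operator $G^0$ built from $S^0$ commutes with $W_t^{12}$, and
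\begin{align*}
\|(G-G^0)\Phi\|\leq\frac{CA}{NB}\left(\|\Lambda^{\frac12}\Phi\|+\|p_1\Phi\|+\|p_2\Phi\|\right).
\end{align*}
Summing over pairs yields $[W_t,G]=O_\Lambda(t^{-d/q}A/B)$, and $t^{-d/q}A/B=t^{-d/q+8\kappa}\leq t^{-1-\kappa}$.
\end{proof}

\section{Stability of Multi-Solitons}
\label{Sec: Stability}

\subsection{Coercivity of the Lyapunov Functionals}

Let $\delta:=r^2/3$. For each $\sigma\in\{\pm1\}^K$ we apply Section \ref{Sec: Propagation} with the following data. The set $\mathcal{A}$ contains the indices $j=1,\dots,K$, with the given $\xi_j$ and with $\beta_j:=\omega_j+\sigma_j\delta$. In addition, it contains $2d$ \emph{satellites} $\alpha$ of each $j$, for which $\xi_\alpha-\xi_j$ is $\pm r$ times a coordinate vector and $\beta_\alpha:=\beta_j+r^2$. The signs $\sigma$ will control the masses of the solitons, and the satellites will control their positions. We call the resulting objects $S_\sigma$, $G_\sigma$ and $\mathcal{K}_\sigma$. We take $r$ so small that $\beta_\alpha\geq2\delta$ for all $\alpha$. Observe that
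\begin{align*}
\xi_\alpha\cdot x-b_\alpha t=\frac{|x|^2}{4t}-t\,c_\alpha(x),\qquad c_\alpha(x):=|x/2t-\xi_\alpha|^2+\beta_\alpha.
\end{align*}
If $c_\alpha(x_i)$ exceeds $\min_{\alpha'}c_{\alpha'}(x_i)$ by a fixed positive amount, then $\lambda_\alpha(y(x_i,z))=0$ for $|z|\leq4$ and large $t$. In this case $\pi_\alpha(i)=o(1)$, by Lemma \ref{Lem: Weight}(a). For small $r$, the probability vector $\pi(i)$ is therefore concentrated, up to $o(1)$,
\begin{itemize}
\item[(i)] on $j$ and its satellites, if $x_i\in U_j(5r)$,
\item[(ii)] on the satellites of $j$, if $x_i\in U_j(5r)\setminus U_j(2r)$,
\item[(iii)] on $j$, if $x_i\in U_j(r/2)$.
\end{itemize}
Statement (i) is where Eq.~(\ref{Eq: Speed}) enters. For (ii) and (iii), note that the smallest $c_\alpha$ among the satellites of $j$ equals $c_j+2r(r-|x/2t-\xi_j|_\infty)$.

Let $a_i^\sigma:=N\nabla_iS_\sigma$. Completing the square gives $h-G_\sigma=h_{a^\sigma}-\partial_tS_\sigma-\frac1N\sum_i|a_i^\sigma|^2$. By Lemma \ref{Lem: Weight}(c) and Jensen's inequality,
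\begin{align}
\label{Eq: Square}
h-G_\sigma\geq h_{a^\sigma}+\Omega_\sigma-o(1),\qquad\Omega_\sigma:=\frac1N\sum_{i,\alpha}\pi_\alpha(i)\beta_\alpha.
\end{align}
The values that $h$, $G_\sigma$ and $h-G_\sigma$ should take on a multi-soliton are, respectively,
\begin{align*}
E:=\sum_j\left(e(m_j)+m_j|\xi_j|^2\right),\qquad g_\sigma:=\sum_jm_j\left(|\xi_j|^2-\beta_j\right),\qquad F_\sigma:=E-g_\sigma.
\end{align*}

\begin{lem}
\label{Lem: Coercivity}
There is an $\eta_0>0$ such that, on vectors supported in $\{Z\leq\eta_0\}$,
\begin{align*}
h-G_\sigma-F_\sigma\geq\delta\Big(M_0+\sum_j\sigma_j(M_j-m_j)-\frac Z4\Big)-o(1)\Lambda.
\end{align*}
\end{lem}
\begin{proof}
Let $d_j$ and $M_0'$ be as in Lemma \ref{Lem: Cut}. By (i) and (ii), a particle in $U_j(5r)$ satisfies $\sum_\alpha\pi_\alpha(i)\beta_\alpha\geq\beta_j+3\delta(1-\chi_j(x_i))-o(1)$. Hence
\begin{align*}
\Omega_\sigma\geq\sum_j\big(\beta_j(M_j+d_j)+3\delta d_j\big)+2\delta M_0'-o(1).
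\end{align*}
We combine this with Eq.~(\ref{Eq: Square}) and Lemmata \ref{Lem: Local} and \ref{Lem: Cut}. Up to $o(1)\Lambda$, the left side of the claim is then at least
\begin{align*}
\sum_j\Big(e(M_j+d_j)-e(m_j)+\beta_j(M_j+d_j-m_j)+3\delta d_j\Big)+e(M_0')+2\delta M_0'.
\end{align*}
For small $\eta_0$ we have $e(M_0')\geq-\delta M_0'$, since $\eH(0)=0$. Since $e'(m_j)=-\omega_j$, we also have $e(m)-e(m_j)+\omega_j(m-m_j)\geq-\frac\delta4|m-m_j|$ for $|m-m_j|\leq\eta_0$. The $j$-th summand is thus at least $\delta\sigma_j(M_j-m_j)-\frac\delta4|M_j-m_j|+\delta d_j$. The claim follows from $M_0'+\sum_jd_j=M_0$.
\end{proof}

\subsection{Absence of Tunneling}

Fix $0<\eta\leq\eta_0/3$ and let $\epsilon_1:=\delta\eta/32$. We use three kinds of cutoffs, all with values in $[0,1]$.

For the energy, let $P_n:=f_n(h)$ for $n=0,\dots,3$, where $f_n\in C_c^\infty(\R)$ and $f_{n+1}=1$ on the support of $f_n$. We require that $f_0=1$ on $[-C_0,E+\epsilon_1]$ and $f_0=0$ above $E+2\epsilon_1$.

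For the monotone quantities, let $\hat G_\sigma:=P_2G_\sigma P_2$, which is uniformly bounded, and let $X_\sigma:=\vartheta_\sigma(\hat G_\sigma)$. Here $\vartheta_\sigma$ is smooth and non-decreasing, vanishes below $g_\sigma-2\epsilon_1$, and equals one above $g_\sigma-\epsilon_1$. We choose it such that $(\vartheta_\sigma\vartheta_\sigma')^{\frac12}$ is smooth.

For the masses, let $\zeta$ be a smooth function of $M_0,\dots,M_K$ with $\zeta=1$ for $Z\leq\eta$ and $\zeta=0$ for $Z\geq2\eta$. Finally, we put
\begin{align*}
X:=\Big(\prod_\sigma X_\sigma\Big)P_0,
\end{align*}
with the factors in some fixed order.

\begin{prop}
\label{Prop: Barrier}
Let $\zeta'$ be any smooth function of $M_0,\dots,M_K$. For $\|\Phi\|\leq1$, the vector $\Theta:=\zeta'X\Phi$ satisfies
\begin{align}
\label{Eq: Moments}
\braket{h}_\Theta\leq(E+2\epsilon_1)\|\Theta\|^2+CB^{-1},\qquad\braket{G_\sigma}_\Theta\geq(g_\sigma-2\epsilon_1)\|\Theta\|^2-CB^{-1}.
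\end{align}
If $N$ and $t_0$ are large enough, every normalized $H^1$ solution of Eq.~(\ref{Eq: Perturbed}) satisfies
\begin{align}
\label{Eq: No tunneling}
\big\|\zeta X\widetilde\Psi(t)\big\|^2\geq\big\|\zeta X\widetilde\Psi(t_0)\big\|^2-Ct_0^{-\kappa}\qquad\text{for all }t\geq t_0.
\end{align}
\end{prop}
\begin{proof}
\emph{Step 1: Commutators.} By the Helffer--Sj\"ostrand formula,
\begin{align}
\label{Eq: HS}
[h,Y]=O_\Lambda(a)\qquad\text{implies}\qquad\big\|\Lambda^{\frac12}[P_n,Y]\Lambda^{\frac12}\big\|\leq Ca.
\end{align}
We use this for $Y=G_\sigma$, $\zeta'$ and $W_t$. Together with Eq.~(\ref{Eq: Commutators}), it shows that the operators $\hat G_\sigma$, $\zeta'$ and $P_n$ commute with each other up to $O(B^{-1})$ in norm.

The operator $\hat{\mathcal{K}}_\sigma:=BP_1\mathcal{K}_\sigma P_1$ is non-negative and uniformly bounded. By Eq.~(\ref{Eq: HS}), $\|(\hat G_\tau P_1-P_1G_\tau)\Lambda^{\frac12}\|\leq CB^{-1}$ for every $\tau\in\{\pm1\}^K$. Hence
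\begin{align*}
[\hat G_\tau,\hat{\mathcal{K}}_\sigma]=BP_1[G_\tau,\mathcal{K}_\sigma]P_1+O(B^{-1})=O(B^{-1}),
\end{align*}
and in the same way $[\zeta,\hat{\mathcal{K}}_\sigma]=O(B^{-1})$. We will never have to commute $\hat{\mathcal{K}}_\sigma$ with $P_0$. All these bounds extend to smooth functions of $\hat G_\tau$. To see this, cut the function off outside the spectrum, take its Fourier transform, and use $\|[e^{\ii s\hat G_\tau},Y]\|\leq|s|\,\|[\hat G_\tau,Y]\|$.

\emph{Step 2: Proof of Eq.~(\ref{Eq: Moments}).} The $X_\sigma$ leave the spectral subspace of $h$ for $\operatorname{supp}f_2$ invariant. Thus $P_3X=X$, and $\Theta-P_3\Theta=[\zeta',P_3]X\Phi$. We now commute $P_0$ to the left in $P_3\Theta$. This shows that $\Theta$ differs from a vector in the range of $P_0$ by $O(B^{-1})$, in the norm $\|\Lambda^{\frac12}\cdot\|$. The bound on $h$ follows, and so does $\braket{G_\sigma}_\Theta=\braket{\hat G_\sigma}_\Theta+O(B^{-1})$. Since $\Theta$ also differs by $O(B^{-1})$ from a vector in the range of $X_\sigma$, we obtain the second bound.

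\emph{Step 3: The barrier is almost empty.} The set $\{\eta\leq Z\leq2\eta\}$ is the union over $\sigma$ of its parts where $\sigma_j(M_j-m_j)\geq0$ for all $j$. Choose a smooth function $\zeta_\sigma$ of the masses that equals one on this part, and that is supported where
\begin{align*}
\eta/2\leq Z\leq3\eta\qquad\text{and}\qquad M_0+\sum_j\sigma_j(M_j-m_j)\geq\tfrac34Z.
\end{align*}
For $\Theta:=\zeta_\sigma X\Phi$, Lemma \ref{Lem: Coercivity} and Eq.~(\ref{Eq: Moments}) yield
\begin{align*}
\Big(\frac{\delta\eta}{4}-o(1)\Big)\|\Theta\|^2-\frac CB\leq\braket{h-G_\sigma-F_\sigma}_\Theta\leq\frac{\delta\eta}{8}\|\Theta\|^2+\frac CB.
\end{align*}
For large $t$ and $N$ we conclude that
\begin{align}
\label{Eq: Empty}
\big\|\mathds{1}_{[\eta\leq Z\leq2\eta]}X\big\|\leq CB^{-\frac12}.
\end{align}

\emph{Step 4: The time derivative.} Let $\mathbf{D}:=\partial_t+\ii[H_N+W_t,\cdot\,]$. The vector $X\widetilde\Psi$ lies in a subspace of bounded energy and is differentiable in $t$, and
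\begin{align}
\label{Eq: Derivative}
\frac{\dd}{\dd t}\big\|\zeta X\widetilde\Psi\big\|^2=\braket{\mathbf{D}\zeta^2}_{X\widetilde\Psi}+2\,\mathfrak{Re}\big\langle\zeta^2X\widetilde\Psi,(\mathbf{D}X)\widetilde\Psi\big\rangle.
\end{align}
We have $\mathbf{D}\zeta^2=\partial_t\zeta^2+\sum_i(\nabla_i\zeta^2\cdot p_i+p_i\cdot\nabla_i\zeta^2)+\ii[W_t,\zeta^2]$. The functions $\partial_t\zeta^2$ and $N\nabla_i\zeta^2$ are $O(1/t)$ and supported in $\{\eta\leq Z\leq2\eta\}$. By Eq.~(\ref{Eq: Empty}) and Lemma \ref{Lem: Cook}, the first term in Eq.~(\ref{Eq: Derivative}) is $O(t^{-1}B^{-\frac12}+t^{-1-\kappa})$.

In the second term we use the Leibniz rule. Lemma \ref{Lem: Cook}, Eq.~(\ref{Eq: HS}) and Eq.~(\ref{Eq: Monotone}) show that, in operator norm,
\begin{align*}
\mathbf{D}P_0=O(t^{-1-\kappa}),\qquad\mathbf{D}\hat G_\sigma=P_2\mathcal{K}_\sigma P_2+O(t^{-1-\kappa}).
\end{align*}
Writing $X_\sigma=\int\hat\vartheta_\sigma(s)e^{\ii s\hat G_\sigma}\dd s$ with a Schwartz function $\hat\vartheta_\sigma$, we have
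\begin{align*}
\mathbf{D}X_\sigma=\ii\int\hat\vartheta_\sigma(s)\int_0^se^{\ii s'\hat G_\sigma}\big(\mathbf{D}\hat G_\sigma\big)e^{\ii(s-s')\hat G_\sigma}\,\dd s'\,\dd s.
\end{align*}
Insert this in Eq.~(\ref{Eq: Derivative}). The vectors on both sides of $P_2\mathcal{K}_\sigma P_2$ contain a factor $P_0$. By Step 1 they are invariant under $P_1$, up to $C(1+|s|)B^{-1}$. Since $\|P_2\mathcal{K}_\sigma P_2\|\leq CB^{-1}$, we may replace this operator by $B^{-1}\hat{\mathcal{K}}_\sigma$ at a total cost $O(B^{-2})$. All factors between the two outer copies of $P_0$ now commute up to $O(B^{-1})$. The contribution of $\mathbf{D}X_\sigma$ therefore equals
\begin{align*}
\frac2B\braket{\hat{\mathcal{K}}_\sigma}_{Y_\sigma P_0\widetilde\Psi}+O\left(B^{-2}+t^{-1-\kappa}\right),\qquad Y_\sigma:=(\vartheta_\sigma\vartheta_\sigma')^{\frac12}(\hat G_\sigma)\,\zeta\prod_{\tau\neq\sigma}X_\tau.
\end{align*}
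The main term is non-negative. Altogether, the derivative in Eq.~(\ref{Eq: Derivative}) is at least $-Ct^{-1-\kappa}$, and Eq.~(\ref{Eq: No tunneling}) follows by integration.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: Stability}}

We first check that a condensate in a multi-soliton passes all the cutoffs.

\begin{lem}
\label{Lem: Initial}
Along a sequence with $t,N\to\infty$, let $\psi$ be of the form (\ref{Eq: Extended solitons}) with $y_j/2t\to\xi_j$. Let $\Phi$ be symmetric states with $\|\gamma_\Phi^{(1)}-\pr{\psi}\|_*\to0$. Then $\|\Phi-\zeta X\Phi\|\to0$.
\end{lem}
\begin{proof}
The hypothesis implies that $\gamma_\Phi^{(k)}-\pr{\psi}^{\otimes k}\to0$ for all $k$. This gives a law of large numbers. If $Y$ is a uniformly bounded one- or two-particle operator, $\bar Y$ its average over the particles, and $Y_\psi$ its expectation in $\psi$ or $\psi^{\otimes2}$, then $\|(\bar Y-Y_\psi)\Phi\|\to0$. In particular, $\|Z\Phi\|\to0$, and hence $\|(1-\zeta)\Phi\|\to0$.

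Now let $Y$ be one of the operators
\begin{align*}
p_1^2,\qquad v(x_1-x_2),\qquad\sum_j\big(\chi_j\,\xi_j\cdot p_1+\xi_j\cdot p_1\,\chi_j-b_j\chi_j\big),
\end{align*}
with $\chi_j=\chi_j(x_1)$. Each is a bounded form on $H^1$, and becomes a bounded operator when multiplied on the right by $\mathds{1}_{[|p_1|\leq R]}$. By the hypothesis and the compactness of the $\mathcal{G}(m_j)$, the quantity $\limsup\braket{(1+p_1^2)\mathds{1}_{[|p_1|>R]}}_\Phi$ tends to zero as $R\to\infty$. Therefore $\|\Lambda^{-\frac12}(\bar Y-Y_\psi)\Phi\|\to0$.

The first two choices of $Y$ give $\|\Lambda^{-\frac12}(h-E)\Phi\|\to0$. By the spectral theorem, $\|\Lambda^{\frac12}(1-P_n)\Phi\|\to0$. For the third choice we have $Y_\psi\to g_\sigma$. By Lemma \ref{Lem: Weight}(c) and (iii), the coefficients of $G_\sigma$ and $\bar Y$ agree up to a relative error $o(1)$, except for the particles in $U^c:=\R^d\setminus\bigcup_jU_j(r/2)$. These particles are negligible, since the hypothesis implies $\braket{\mathds{1}_{U^c}(x_1)+p_1\cdot\mathds{1}_{U^c}(x_1)p_1}_\Phi\to0$. Thus $\|\Lambda^{-\frac12}(G_\sigma-g_\sigma)\Phi\|\to0$. It follows that $\|(\hat G_\sigma-g_\sigma)\Phi\|\to0$, and so $\|(1-X_\sigma)\Phi\|\to0$. Since all factors of $\zeta X$ are contractions, the lemma follows.
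\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Stability}]
Suppose that the statement fails for some $k$ and $\epsilon$. Then there is a sequence of counterexamples with $\delta_0\to0$, hence $N,t_0\to\infty$, and with times $t\geq t_0$ at which the distance exceeds $\epsilon$. We fix a small $r$ with $8\sqrt d\,r\leq\epsilon$.

As $t\to\infty$, the free wave $e^{\ii t\Delta}u_+$ becomes orthogonal to the solitons, uniformly in their positions and in $Q_j\in\mathcal{G}(m_j)$. If we let $\varphi$ tend to $u_+/\|u_+\|$ in $H^1$ along the sequence, then Lemma \ref{Lem: Initial} therefore applies to $\widetilde\Psi(t_0)=J_{t_0}^{\otimes N}\Psi(t_0)$. By a diagonal argument, for every $\eta$ there is a fixed $\varphi$, within $H^1$ distance $\eta$ of $u_+/\|u_+\|$, such that
\begin{align*}
\limsup\big\|(1-\zeta X)\widetilde\Psi(t_0)\big\|\leq\eta.
\end{align*}
If $u_+=0$, this holds without any choice. By Eq.~(\ref{Eq: No tunneling}), $\liminf\|\zeta X\widetilde\Psi(t)\|^2\geq1-2\eta$. Every factor $0\leq Y\leq1$ of $\zeta X$ satisfies $\|(1-Y)\Phi\|^2\leq\|\Phi\|^2-\|Y\Phi\|^2$. Consequently $\limsup\|(1-\zeta X)\widetilde\Psi(t)\|\leq C\sqrt\eta$, with $C$ depending only on $K$.

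We now let $\eta\to0$ slowly along the sequence, and let $\Theta$ be the normalization of $\zeta X\widetilde\Psi(t)$. Then $\|\Theta-\widetilde\Psi(t)\|\to0$, and $\Theta$ is supported in $\{Z\leq o(1)\}$. By Eq.~(\ref{Eq: Moments}),
\begin{align*}
\braket{\Lambda}_\Theta\leq C,\qquad\braket{h-G_\sigma}_\Theta\leq F_\sigma+o(1)=\sum_j\big(e(m_j)+\beta_jm_j\big)+o(1).
\end{align*}
Fix any $\sigma$, and let $\Omega'$ be the sum of $\frac1N\pi_\alpha(i)$ over all particles $i$ and all satellites $\alpha$. By (i), $\Omega_\sigma=\sum_j\beta_jm_j+r^2\Omega'+o(1)$ on the support of $\Theta$. Eqs.~(\ref{Eq: Square}) and (\ref{Eq: Minimal energy}) now imply that $\braket{\Omega'}_\Theta\to0$ and $\braket{h_{a^\sigma}}_\Theta\to\sum_je(m_j)$. With $a_i$ as in Proposition \ref{Prop: Condensation}, the first limit shows that $\braket{\frac1N\sum_i|a_i^\sigma-a_i|^2}_\Theta\to0$. By the Cauchy--Schwarz inequality, $\braket{h_a}_\Theta\to\sum_je(m_j)$.

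Proposition \ref{Prop: Condensation} thus gives $\dist\big(\gamma^{(k)}_{\widetilde\Psi(t)},\widetilde{\mathcal{C}}^{(k)}_t\big)\to0$. Finally, $\gamma^{(k)}_{\Psi(t)}=J_t^{*\otimes k}\gamma^{(k)}_{\widetilde\Psi(t)}J_t^{\otimes k}$, and $J_t^*$ maps $\widetilde{\mathcal{M}}_t$ to within $L^2$ distance $o(1)$ of $\mathcal{M}_t(\epsilon)$. Hence $\dist\big(\gamma^{(k)}_{\Psi(t)},\mathcal{C}^{(k)}_t(\epsilon)\big)\to0$, which is a contradiction.
\end{proof}

\section{The Mean Field Limit for All Times}
\label{Sec: Consequences}

\begin{proof}[Proof of Theorem \ref{Thm: Main}]
Take $\delta_0$ from Theorem \ref{Thm: Stability}. Since $u$ resolves, there are $T\geq\delta_0^{-1}$ and $\psi\in\mathcal{M}_T(\delta_0)$ with $\|\pr{u(T)}-\pr{\psi}\|_*\leq\delta_0/2$. On $[0,T]$ we use the standard mean field limit \cite{KP,P}, whose proof only requires $v^2\leq C(1-\Delta)$ and $u\in C(\R;H^1)$. It states that $\gamma^{(n)}_{\Psi_N(t)}\to\pr{u(t)}^{\otimes n}$ in trace norm, uniformly on $[0,T]$, for every $n$. This is the first claim.

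The kinetic energy per particle is bounded, so the interaction energy per particle converges at the times $0$ and $T$. The total energy converges at time $0$ and is conserved by both evolutions. Hence the kinetic energy converges at time $T$. For non-negative operators, weak convergence together with convergence of the traces implies convergence in trace norm \cite{We}. Therefore $\|\gamma^{(1)}_{\Psi_N(T)}-\pr{u(T)}\|_*\to0$, and Theorem \ref{Thm: Stability} applies with $t_0=T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: Channels}]
Let $\varrho_+$ be the measure on the right side of the claim. For $\psi\in\mathcal{M}_t(\epsilon)$ and large $t$, the law of $x/2t$ under $|\psi|^2$ is within $C\epsilon$ of $\varrho_+$ in the bounded Lipschitz distance. We apply Theorem \ref{Thm: Main} with $k=2$, and let first $t\to\infty$, then $N\to\infty$, and then $\epsilon\to0$. This shows that the law of $(w_1,w_2)$ converges to $\varrho_+\otimes\varrho_+$, which is equivalent to the first assertion.

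By compactness of the $\mathcal{G}(m_j)$, Theorem \ref{Thm: Main} also provides an $R$ such that $|x_1-x_2|\leq R$ with probability at least $\sum_jm_j^2-2\epsilon$, for all large $N$ and $t$. Consequently $\liminf_N\mathbb{P}(w_1=w_2)\geq\sum_jm_j^2$. If the clusters have relative sizes $s_c$, this means that the expectation of $\sum_cs_c^2$ is at least $\sum_jm_j^2-o(1)$. On the other hand, the first assertion shows that, with probability tending to one, the clusters near $\xi_j$ have total size at most $m_j+o(1)$, and all others have size $o(1)$. So $\sum_cs_c^2\leq\sum_jm_j^2+o(1)$ with probability tending to one. Asymptotic equality forces a cluster of size $m_j+o(1)$ near each $\xi_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: Time scale}]
(a) Let $\bar x:=\int x|u_0|^2$. Multiplying $\Psi_N(0)$ by $e^{\ii\xi\cdot\sum_i(x_i-\bar x)}$ changes it by at most $C|\xi|\sqrt N$ in norm. By Galilean invariance, it translates the one-particle density $\rho_N(t)$ by $2\xi t$. Hence $\|\rho_N(t,\cdot-y)-\rho_N(t)\|_{L^1}\leq C|y|\sqrt N/t$. Comparing a ball with $n$ disjoint translates, we see that its mass is at most $1/n+Cn\sqrt N/t$, for every $n$.

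(b) Let $Y:=\frac1N\sum_i\pr{u_0}_i$. The Euler--Lagrange equation gives $u_0\in H^2$, and $\sup_y\|v(\cdot-y)u_0\|<\infty$. Therefore $\|[Y,[Y,H_N]]\|\leq C/N$. The function
\begin{align*}
f(s):=\braket{H_N-\inf\sigma(H_N)}_{e^{\ii sY}\Psi_N(t)}
\end{align*}
is non-negative, with $|f''|\leq C/N$ and $f(0)=Ne(1)-\inf\sigma(H_N)\leq C$. Thus $f'(0)^2\leq2f(0)\sup|f''|\leq C/N$. Since $f'(0)=\frac{\dd}{\dd t}\braket{Y}_{\Psi_N(t)}$, the claim follows by integration.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFO}
Z.~Ammari, M.~Falconi, and M.~Olivieri.
\newblock Semiclassical analysis of quantum asymptotic fields in the Yukawa theory.
\newblock arXiv:2111.03352.

\bibitem{BBM}
N.~Benedikter, C.~Boccato, and U.~Morellini.
\newblock Norm approximation with linear growth of error for bosonic dynamics in the mean-field regime.
\newblock preprint arXiv:2611.23493.

\bibitem{BH}
F.~Brand\~ao and A.~Harrow.
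\newblock Quantum de Finetti theorems under local measurements with applications.
\newblock {\em Communications in Mathematical Physics}, 353:469--506, 2017.

\bibitem{BDFGL}
S.~Breteaux, C.~Dietze, J.~Faupin, V.~Grasselli, and J.~Lee.
\newblock Propagation estimates for the many-body boson star equation.
\newblock preprint arXiv:2610.36388.

\bibitem{BS}
M.~Brooks and R.~Seiringer.
\newblock Validity of Bogoliubov's approximation for translation-invariant Bose gases.
\newblock {\em Probability and Mathematical Physics}, 3:939--1000, 2022.

\bibitem{CL}
T.~Cazenave and P.-L.~Lions.
\newblock Orbital stability of standing waves for some nonlinear Schr\"odinger equations.
\newblock {\em Communications in Mathematical Physics}, 85:549--561, 1982.

\bibitem{D}
J.~Derezi\'nski.
\newblock Asymptotic completeness of long-range $N$-body quantum systems.
\newblock {\em Annals of Mathematics}, 138:427--476, 1993.

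\bibitem{DG}
J.~Derezi\'nski and C.~G\'erard.
\newblock {\em Scattering Theory of Classical and Quantum $N$-Particle Systems}.
\newblock Springer, Berlin, 1997.

\bibitem{DL}
C.~Dietze and J.~Lee.
\newblock Uniform in time convergence to Bose--Einstein condensation for a weakly interacting Bose gas with an external potential.
\newblock In {\em Quantum Mathematics II}. Springer, 2023.

\bibitem{EY}
L.~Erd\H{o}s and H.-T.~Yau.
\newblock Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system.
\newblock {\em Advances in Theoretical and Mathematical Physics}, 5:1169--1205, 2001.

\bibitem{GV}
J.~Ginibre and G.~Velo.
\newblock The classical field limit of scattering theory for non-relativistic many-boson systems I, II.
\newblock {\em Communications in Mathematical Physics}, 66:37--76 and 68:45--68, 1979.

\bibitem{G}
G.M.~Graf.
\newblock Asymptotic completeness for $N$-body short-range quantum systems: a new proof.
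\newblock {\em Communications in Mathematical Physics}, 132:73--101, 1990.

\bibitem{H}
K.~Hepp.
\newblock The classical limit for quantum mechanical correlation functions.
\newblock {\em Communications in Mathematical Physics}, 35:265--277, 1974.

\bibitem{HM}
R.~Hudson and G.~Moody.
\newblock Locally normal symmetric states and an analogue of de Finetti's theorem.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 33:343--351, 1976.

\bibitem{KP}
A.~Knowles and P.~Pickl.
\newblock Mean-field dynamics: singular potentials and rate of convergence.
\newblock {\em Communications in Mathematical Physics}, 298:101--138, 2010.

\bibitem{KMR}
J.~Krieger, Y.~Martel, and P.~Rapha\"el.
\newblock Two-soliton solutions to the three-dimensional gravitational Hartree equation.
\newblock {\em Communications on Pure and Applied Mathematics}, 62:1501--1550, 2009.

\bibitem{LNR}
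M.~Lewin, P.T.~Nam, and N.~Rougerie.
\newblock Derivation of Hartree's theory for generic mean-field Bose systems.
\newblock {\em Advances in Mathematics}, 254:570--621, 2014.

\bibitem{Li}
E.~Lieb.
\newblock Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation.
\newblock {\em Studies in Applied Mathematics}, 57:93--105, 1977.

\bibitem{Lio}
P.-L.~Lions.
\newblock The concentration-compactness principle in the calculus of variations. The locally compact case, part 1.
\newblock {\em Annales de l'Institut Henri Poincar\'e C}, 1:109--145, 1984.

\bibitem{MMT}
Y.~Martel, F.~Merle, and T.-P.~Tsai.
\newblock Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations.
\newblock {\em Duke Mathematical Journal}, 133:405--466, 2006.

\bibitem{NRS}
P.T.~Nam, S.~Rademacher, and A.~Soffer.
\newblock Dispersive estimates and long-time validity for Bogoliubov dynamics of interacting Bose gases.
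\newblock preprint arXiv:2511.12748.

\bibitem{P}
P.~Pickl.
\newblock A simple derivation of mean field limits for quantum systems.
\newblock {\em Letters in Mathematical Physics}, 97:151--164, 2011.

\bibitem{RS}
I.~Rodnianski and B.~Schlein.
\newblock Quantum fluctuations and rate of convergence towards mean field dynamics.
\newblock {\em Communications in Mathematical Physics}, 291:31--61, 2009.

\bibitem{SS}
I.M.~Sigal and A.~Soffer.
\newblock The $N$-particle scattering problem: asymptotic completeness for short-range systems.
\newblock {\em Annals of Mathematics}, 126:35--108, 1987.

\bibitem{St}
E.~St{\o}rmer.
\newblock Symmetric states of infinite tensor products of $C^*$-algebras.
\newblock {\em Journal of Functional Analysis}, 3:48--68, 1969.

\bibitem{We}
A.~Wehrl.
\newblock Three theorems about entropy and convergence of density matrices.
\newblock {\em Reports on Mathematical Physics}, 10:159--163, 1976.

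\bibitem{Wu}
Y.~Wu.
\newblock Existence of multisoliton solutions of the gravitational Hartree equation in three dimensions.
\newblock arXiv:2407.18686.

\end{thebibliography}

\end{document}
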